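\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tl}{{\vartheta,L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{\bfseries The Dilute Limit of the Liquid Drop Model\\ by Averaging over Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

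\begin{abstract}
Emmert, Frank and K\"onig proved that in the liquid drop model with a neutralizing background of small density $\vartheta$, the ground state energy per nucleon is close to that of an optimal isolated nucleus. We give a short proof in which both the upper and the lower bound come from averaging over translations. The upper bound needs no multipole expansion and no information on the shape of the nucleus. In the lower bound, the error improves from $\vartheta^{1/5}$ to the optimal order $\vartheta^{1/3}$, uniformly in the size of the system.
\end{abstract}

\section{Introduction and Main Theorem}

In the liquid drop model, which goes back to Gamow \cite{Ga}, a nucleus is a measurable set $\Omega\subset\R^3$ whose volume $|\Omega|$ counts the nucleons. Its energy is the sum of a surface term and a Coulomb term,
\[
  \E[\Omega]:=\Per(\Omega)+D(1_\Omega),
  \qquad
  D(f):=\frac12\iint_{\R^3\times\R^3}\frac{f(x)f(y)}{|x-y|}\dd x\dd y .
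\]
Let $E(A):=\inf\{\E[\Omega]:|\Omega|=A\}$ and $\mu_*:=\inf_{A>0}E(A)/A$. By definition,
\begin{equation}\label{eq:mu}
  \E[\Omega]\ge\mu_*|\Omega|\qquad\text{whenever } |\Omega|<\infty .
\end{equation}
There is a set $\Omega^*$ of volume $A^*\in(0,\infty)$ for which equality holds \cite[Theorem 3.2]{FrLi}, so that $\mu_*=E(A^*)/A^*$. After a change on a null set, $\Omega^*$ is bounded; see \cite[Lemma 4.1]{KnMu} or \cite[Lemma 4]{LuOt}. We fix such a set once and for all. Its existence and boundedness are the only results on the model that our proof uses.

Nuclear matter is described by placing the nuclei in a cube $Q_L$ of side length $L$, filled with electrons of relative charge density $\vartheta\in(0,1]$. The energy of a configuration $\Omega\subset Q_L$ is then
\[
  \E_\tl[\Omega]:=\Per(\Omega)+D(1_\Omega-\vartheta1_{Q_L}),
\]
and the ground state energy of the neutral system is
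\[
  E_\tl:=\inf\bigl\{\E_\tl[\Omega]:\ \Omega\subset Q_L,\ |\Omega|=\vartheta L^3\bigr\}.
\]
We prove the following bounds on the energy per nucleon.

\begin{theorem}[Ground State Energy Bounds]\label{thm:main}
There is a constant $C>0$ such that, for all $\vartheta\in(0,1]$ and all $L>0$,
\begin{enumerate}
\item[(i)] $\displaystyle \frac{E_\tl}{\vartheta L^3}\le\frac{E(A^*)}{A^*}+C\vartheta^{1/3}+\frac{C}{\vartheta^{1/3}L}$,
\item[(ii)] $\displaystyle \frac{E_\tl}{\vartheta L^3}\ge\frac{E(A^*)}{A^*}-(6+4\pi)\,\vartheta^{1/3}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains the main theorem of Emmert, Frank and K\"onig \cite[Theorem 1.1]{EmFrKo}. They prove (i) under the restrictions $\vartheta\le\frac12$ and $\vartheta^{1/3}L\ge C$, and (ii) with the larger error $C\vartheta^{1/5}$.
\end{remark}

\begin{remark}
The exponent $1/3$ in (ii) cannot be increased. Indeed, Frank, Lewin and Seiringer \cite[Theorems 1 and 2]{FrLeSe} proved that
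\begin{equation}\label{eq:FLS}
  \lim_{L\to\infty}\frac{E_\tl}{\vartheta L^3}=\mu_*-c\,\vartheta^{1/3}+o(\vartheta^{1/3})
  \qquad\text{as }\vartheta\to0,
\end{equation}
with a constant $c>0$ given in terms of the Jellium energy. In this iterated limit \eqref{eq:FLS} is more precise than Theorem \ref{thm:main}, and we do not recover the constant $c$.
\end{remark}

The dilute problem was first studied with $\vartheta$ tied to $L$, by Choksi and Peletier \cite{ChPe} for $\vartheta\sim L^{-3}$ and by Kn\"upfer, Muratov and Novaga \cite{KnMuNo} for $\vartheta\sim L^{-2}$. Bounds that survive the limit $L\to\infty$ at fixed $\vartheta$ first appeared in \cite{EmFrKo}. The upper bound there uses a lattice of copies of $\Omega^*$. The energy is split into self, near field and far field parts, the far field is summed by a multipole expansion, and the lattice is deformed to cancel a possible quadrupole moment of $\Omega^*$. Chodosh and Gianocca \cite{ChGi} have since proved that $\Omega^*$ is a ball. This makes the deformation unnecessary, but leaves the other steps in place. The proof of \eqref{eq:FLS} uses independent random rotations of the nuclei and multipole estimates for the upper bound, and the Graf--Schenker inequality \cite{GrSc} and a compactness argument for the lower bound.

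Our trial state is not a lattice. We divide $Q_L$ into cells and put one nucleus in each cell, at a uniformly random position chosen independently of the other cells. A part of the nucleus that leaves its cell re-enters through the opposite face. The expected charge density then vanishes at every point, so the expected interaction between different cells is exactly zero, and there is no long range sum to estimate. The price is the surface created by cutting the nuclei, which is of order $\vartheta^{1/3}$ per nucleon. The use of independence is borrowed from the theory of point charges, where it is known as jittered sampling (see, e.g., \cite[Section 4.1]{AnDo}) and where it gives the subadditivity of the indirect Coulomb energy \cite[Section 2.2]{LeLiSe}. Uniform translation as a way to obtain a constant density is the idea of the floating crystal, also discussed in \cite{LeLiSe}.

For the lower bound we keep two ideas of \cite[Section 3]{EmFrKo}: the comparison with a Yukawa potential, and the averaging of the perimeter over the position of a cube. The difference is that we average the Coulomb energy as well, in the spirit of the sliding method of Conlon, Lieb and Yau \cite{CoLiYa}. The averaged kernel lies below a Yukawa potential whose range is the side length of the cube. Thus a single length scale suffices, instead of the two in \cite{EmFrKo}. This shortens the proof and gives the better exponent.

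Section \ref{sec:upper} contains the proof of (i), including a lemma on sliding cubes that serves both bounds. Section \ref{sec:lower} contains the proof of (ii).

\paragraph{Notation.}
We set $Q_l:=[-l/2,l/2)^3$, so that the cubes $Q_l+lm$, $m\in\Z^3$, partition $\R^3$. All sets are taken to be Borel, and $D(\Omega)$ is short for $D(1_\Omega)$. The perimeter $\Per(\Omega)$ is the total variation of $1_\Omega$ in $\R^3$. We use the standard facts that the perimeter is subadditive under unions, and that the total variation is lower semicontinuous in $L^1$ and does not increase under mollification \cite{Ma}. Lower semicontinuity also shows that the perimeters integrated below are measurable functions of the translation parameter. The letter $C$ denotes constants independent of $\vartheta$ and $L$.

\section{Upper Bound of the Ground State Energy}\label{sec:upper}

In this section we establish part (i) of Theorem \ref{thm:main}.

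\begin{proposition}[Upper Bound]\label{pr:upper}
There is a constant $C>0$ such that, for all $\vartheta\in(0,1]$ and $L>0$,
\[
  \frac{E_\tl}{\vartheta L^3}\le\mu_*+C\vartheta^{1/3}+\frac{C}{\vartheta^{1/3}L}.
\]
\end{proposition}

We first compute the average cost of cutting a set with a cube. This is a form of the perimeter localization in \cite[Section 3]{EmFrKo}, and we derive it from the product rule.

\begin{lemma}[Sliding cube]\label{le:slide}
Let $\Omega\subset\R^3$ be bounded and of finite perimeter, let $l>0$, and put $\Omega_z:=(\Omega+z)\cap Q_l$. Then
\[
  \frac1{l^3}\int_{\R^3}|\Omega_z|\dd z=|\Omega|
  \qquad\text{and}\qquad
  \frac1{l^3}\int_{\R^3}\Per(\Omega_z)\dd z\le\Per(\Omega)+\frac{6|\Omega|}{l}.
\]
\end{lemma}

\begin{proof}
The identity is Fubini's theorem. For the inequality, let $u_k$ and $v_k$ be standard mollifications of $1_\Omega$ and $1_{Q_l}$ at scale $1/k$. For every $z$, the product $u_k(\cdot-z)\,v_k$ tends to $1_{\Omega_z}$ in $L^1$. Lower semicontinuity, Fatou's lemma and the product rule give
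\[
  \int_{\R^3}\Per(\Omega_z)\dd z
  \le\liminf_{k\to\infty}\bigl(\|\nabla u_k\|_1\|v_k\|_1+\|u_k\|_1\|\nabla v_k\|_1\bigr)
  \le l^3\Per(\Omega)+6l^2|\Omega|. \qedhere
\]
\end{proof}

The next lemma reduces the upper bound to a single cell. For $K\subset\R^3$ and $z\in\R^3$, let
\[
  K^z:=\bigcup_{m\in\Z^3}(K+z+lm)\cap Q_l
\]
be the set $K+z$ reduced modulo $l\Z^3$ into $Q_l$.

\begin{lemma}[Independent cells]\label{le:cells}
Let $L=nl$ with $n\in\N$. Let $K$ be a bounded set of finite perimeter with $|K|=\vartheta l^3$, whose translates $K+lm$, $m\in\Z^3$, are pairwise disjoint. Then
\[
  \frac{E_\tl}{\vartheta L^3}\le\frac{\Per(K)+\sup_zD(K^z)}{|K|}+\frac6l .
\]
\end{lemma}

\begin{proof}
We write $\av{\cdot}$ for the expectation.

\textit{Step 1: One Cell.}
Since the translates are disjoint, $|K^z|=\sum_m|K\cap(Q_l-z-lm)|=|K|$ for every $z$. If $z$ is uniformly distributed in $Q_l$, then $\av{\sum_m g(z+lm)}=l^{-3}\int_{\R^3}g$ for every measurable $g\ge0$. Taking $g(z)=1_K(x-z)$, we obtain
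\begin{equation}\label{eq:mean}
  \av{1_{K^z}(x)}=|K|/l^3=\vartheta\qquad\text{for every }x\in Q_l .
\end{equation}
Taking $g(z)=\Per((K+z)\cap Q_l)$ and using subadditivity and Lemma \ref{le:slide}, we obtain
\begin{equation}\label{eq:per}
  \av{\Per(K^z)}\le\Per(K)+6|K|/l .
\end{equation}

\textit{Step 2: Many Cells.}
Partition $Q_L$ into $N=n^3$ cells $a_j+Q_l$. Let $z_1,\dots,z_N$ be independent and uniformly distributed in $Q_l$, and set
\[
  \Omega:=\bigcup_{j=1}^N\,(a_j+K^{z_j}),\qquad f:=1_\Omega-\vartheta1_{Q_L}.
\]
For every outcome, $\Omega\subset Q_L$ and $|\Omega|=N|K|=\vartheta L^3$, so $\Omega$ is admissible. By \eqref{eq:mean},
\[
  \av{f(x)f(y)}=\av{1_\Omega(x)1_\Omega(y)}-\vartheta^2\qquad\text{for all }x,y\in Q_L .
\]
If $x$ and $y$ lie in different cells, the right side is zero by independence. If they lie in the same cell, we drop the term $-\vartheta^2$. Integrating against $\frac12|x-y|^{-1}$, which is integrable on $Q_L\times Q_L$, gives $\av{D(f)}\le\sum_j\av{D(K^{z_j})}$. Together with \eqref{eq:per}, this yields
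\[
  E_\tl\le\sum_{j=1}^N\av{\Per(K^{z_j})}+\av{D(f)}
  \le N\Bigl(\Per(K)+\frac{6|K|}{l}+\sup_zD(K^z)\Bigr).
\]
It remains to divide by $\vartheta L^3=N|K|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:upper}]
Let $l_0:=(A^*/\vartheta)^{1/3}$, $n:=\lceil L/l_0\rceil$ and $l:=L/n$. Then
\begin{equation}\label{eq:l}
  l\le l_0\qquad\text{and}\qquad\frac1l\le\frac1{l_0}+\frac1L .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
  \frac{E_\tl}{\vartheta L^3}\le\frac{\mu_*l_0+C}{l}.
\end{equation}
By \eqref{eq:l}, the right side is at most $\mu_*+C/l_0+(\mu_*l_0+C)/L$. Since $\vartheta\le1$, the proposition follows from this claim.

\textit{Case 1: $l_0\ge2\diam\Omega^*$.}
Take $K:=\lambda\Omega^*$ with $\lambda:=l/l_0\le1$. Then $|K|=\vartheta l^3$ and $\diam K\le l/2$, so Lemma \ref{le:cells} applies. The reduction modulo $l\Z^3$ maps $K+z$ bijectively onto $K^z$ and is piecewise a translation, so it preserves measure. It does not decrease distances within $K+z$, because for $x,y\in K$ and $m\in\Z^3\setminus\{0\}$,
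\[
  |x-y+lm|\ge l-|x-y|\ge|x-y| .
\]
Hence $D(K^z)\le D(K)$ for every $z$. By scaling,
\[
  \frac{\Per(K)+D(K)}{|K|}=\frac{\lambda^{-1}\Per(\Omega^*)+\lambda^2D(\Omega^*)}{A^*}\le\frac{\mu_*}{\lambda}=\frac{\mu_*l_0}{l},
\]
and Lemma \ref{le:cells} gives \eqref{eq:claim} with $C=6$.

\textit{Case 2: $l_0<2\diam\Omega^*$.}
Here $l\le C$ and $\vartheta=A^*/l_0^3\ge1/C$, so a crude bound is enough. Take the cube $K:=Q_{\vartheta^{1/3}l}\subset Q_l$. Then $\Per(K)\le6l^2$ and $D(K^z)\le D(Q_l)=l^5D(Q_1)$, and Lemma \ref{le:cells} gives
\[
  \frac{E_\tl}{\vartheta L^3}\le\frac{6+l^3D(Q_1)}{\vartheta l}+\frac6l\le\frac Cl .
\]
Thus \eqref{eq:claim} holds in this case as well.
\end{proof}

\section{Lower Bound of the Ground State Energy}\label{sec:lower}

We turn to part (ii) of Theorem \ref{thm:main}, which is the case $|\Omega|=\vartheta L^3$ of the following statement.

\begin{proposition}[Lower Bound]\label{pr:lower}
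For all $\vartheta\in(0,1]$, $L>0$ and $\Omega\subset Q_L$,
\[
  \E_\tl[\Omega]\ge\bigl(\mu_*-(6+4\pi)\,\vartheta^{1/3}\bigr)|\Omega| .
\]
\end{proposition}

\begin{proof}
We may assume that $\Per(\Omega)<\infty$. For $l>0$, let $Y(x):=e^{-|x|/l}/|x|$ be the Yukawa potential of range $l$.

\textit{Step 1: Sliding.}
Let $\Omega_z=(\Omega+z)\cap Q_l$, as in Lemma \ref{le:slide}. Since $(1-t)_+\le e^{-t}$ and $\sum_i|x_i-y_i|\ge|x-y|$, we have
\[
  \frac1{l^3}\int_{\R^3}1_{Q_l}(x+z)\,1_{Q_l}(y+z)\dd z
  =\prod_{i=1}^3\Bigl(1-\frac{|x_i-y_i|}{l}\Bigr)_+\le e^{-|x-y|/l}.
\]
Integrating against $\frac12|x-y|^{-1}$ over $\Omega\times\Omega$ gives
\[
  \frac1{l^3}\int_{\R^3}D(\Omega_z)\dd z\le\frac12\iint_{\Omega\times\Omega}Y(x-y)\dd x\dd y .
\]
We now apply \eqref{eq:mu} to each $\Omega_z$, integrate over $z$ and use Lemma \ref{le:slide}. The result is
\begin{equation}\label{eq:yukawa1}
  \mu_*|\Omega|\le\Per(\Omega)+\frac{6|\Omega|}{l}+\frac12\iint_{\Omega\times\Omega}Y(x-y)\dd x\dd y .
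\end{equation}

\textit{Step 2: Screening.}
The function $f:=1_\Omega-\vartheta1_{Q_L}$ is bounded and compactly supported. The Fourier transforms of $|x|^{-1}$ and $Y$ are $4\pi/|k|^2$ and $4\pi/(|k|^2+l^{-2})$, and the first is the larger. Therefore
\begin{equation}\label{eq:yukawa2}
\begin{split}
  D(f)&\ge\frac12\iint_{\R^3\times\R^3}f(x)\,Y(x-y)\,f(y)\dd x\dd y\\
  &\ge\frac12\iint_{\Omega\times\Omega}Y(x-y)\dd x\dd y-4\pi\vartheta l^2|\Omega| .
\end{split}
\end{equation}
In the second line we dropped the nonnegative term with the factor $\vartheta^2$, and bounded the cross term using $\int_{\R^3}Y=4\pi l^2$.

Combining \eqref{eq:yukawa1} and \eqref{eq:yukawa2}, we arrive at
\[
  \E_\tl[\Omega]=\Per(\Omega)+D(f)\ge\Bigl(\mu_*-\frac6l-4\pi\vartheta l^2\Bigr)|\Omega| .
\]
The choice $l=\vartheta^{-1/3}$ proves the proposition, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
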